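\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conventions}[Theorem]{Conventions}
\numberwithin{equation}{section}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\OX}{\mcO_{X}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
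\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Tors}{Tors}

\title[Categorical subspaces of locally noetherian schemes]{A short proof of the classification of categorical subspaces of locally noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Kanda's classification of the prelocalizing, localizing, closed, and bilocalizing subcategories of the category of quasi-coherent sheaves on an arbitrary locally noetherian scheme. It rests on one lemma about extending coherent subsheaves, which follows from the Artin--Rees lemma. No atom spectra, quotient categories, or injective objects are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

By a theorem of Gabriel \cite[Lemma~V.2.1]{Gabriel}, a class of modules that is stable under submodules, quotients, and direct sums is determined by its cyclic members, and hence by a filter of ideals. Kanda \cite{Kanda} proved the corresponding theorem for the category $\QCoh X$ of quasi-coherent sheaves on a locally noetherian scheme $X$, although $\OX$ need not generate this category. The purpose of this paper is to give a direct proof of his theorem.

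Four kinds of subcategories occur in it.

\begin{Definition}\label{Subcats}
A subcategory of $\QCoh X$ is \emph{prelocalizing} if it is stable under subobjects, quotients, and arbitrary direct sums. Such a subcategory is
\begin{enumerate}
\item \emph{localizing} if it is also stable under extensions,
\item \emph{closed} if it is also stable under arbitrary direct products in $\QCoh X$,
\item \emph{bilocalizing} if it is localizing and closed.
\end{enumerate}
\end{Definition}

Closed subcategories play the role of closed subschemes in noncommutative geometry. For modules over a ring, they correspond to two-sided ideals (Rosenberg \cite[Proposition~III.6.4.1]{Rosenberg}). They were matched with closed subschemes by Smith \cite[Theorem~4.1]{Smith} for noetherian schemes with an ample line bundle, and by Gabber for separated schemes (see \cite[Proposition~3.18]{Brandenburg}). More recently, Rogalski \cite{Rogalski} treated Grothendieck categories with compact projective generators, and their quotients.

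Kanda's theorem uses the following filters. An \emph{ideal} means a quasi-coherent subsheaf of $\OX$.

\begin{Definition}[{\cite[Sections~9 and~10]{Kanda}}]\label{Filters}
A \emph{filter} of $\OX$ is a set $\mcF$ of ideals that contains $\OX$ and is stable under finite intersections and under passing to larger ideals. It is
\begin{enumerate}
\item \emph{local} if it contains every ideal $J$ such that each point of $X$ has an affine open neighborhood $U$ with $I|_{U}\subset J|_{U}$ for some $I\in\mcF$,
\item \emph{closed under products} if $IJ\in\mcF$ for all $I,J\in\mcF$,
\item \emph{principal} if it equals $\mcF(I):=\{\,J\mid I\subset J\,\}$ for some ideal $I$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[{Kanda \cite[Theorem~1.3]{Kanda}; Theorems~\ref{Preloc}, \ref{Loc}, \ref{Closed}, and~\ref{Biloc}}]\label{Main}
For every locally noetherian scheme $X$, the assignment
\[
\mcY\mapsto\Filt\mcY:=\{\,I\subset\OX\mid\OX/I\in\mcY\,\}
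\]
gives bijections between the following sets of subcategories of $\QCoh X$ and of filters of $\OX$:
\begin{align*}
\{\,\text{prelocalizing subcategories}\,\}&\to\{\,\text{local filters}\,\},\\
\{\,\text{localizing subcategories}\,\}&\to\{\,\text{local filters closed under products}\,\},\\
\{\,\text{closed subcategories}\,\}&\to\{\,\text{principal filters}\,\},\\
\{\,\text{bilocalizing subcategories}\,\}&\to\{\,\text{principal filters closed under products}\,\}.
\end{align*}
Consequently the closed subcategories correspond bijectively to the closed subschemes of $X$, and among them the bilocalizing ones correspond to the open and closed subsets of $X$.
\end{Theorem}

The proof in \cite{Kanda} is the only one we know of in this generality. It computes the atom spectrum of $\QCoh X$ from the structure theorem for injective quasi-coherent sheaves, develops a localization theory for prelocalizing subcategories by means of quotient categories, and then glues Gabriel's filters along an affine basis.

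Our proof rests instead on the following observation. Suppose that over an open subset $U$, a sheaf $N$ is a subquotient of a coherent sheaf $M\in\mcY$. This is recorded by a graph inside $(M\oplus N)|_{U}$ that meets $N|_{U}$ in zero. By the Artin--Rees lemma, the graph extends to a subsheaf of $M\oplus N$ that \emph{still meets $N$ in zero}. The extension embeds in $M$, so it lies in $\mcY$, and it maps onto $N$ over $U$. If such subsets $U$ cover $X$, then $N\in\mcY$. It follows that a coherent sheaf $M$ lies in $\mcY$ exactly when $\OX/\Ann M$ does, and the classification can be read off from this. No subcategories or filters have to be glued, and Gabriel's theorem is not used.

Section~\ref{sec:Extension} carries out this argument. Sections~\ref{sec:Preloc}, \ref{sec:Loc}, \ref{sec:Closed}, and~\ref{sec:Biloc} deduce the four bijections in turn. Section~\ref{sec:Complements} is not needed for Theorem~\ref{Main}. It recovers the descriptions by supports, affine open subsets, and stalks given in \cite{Kanda}, and shows that the noetherian hypothesis cannot be dropped.

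\begin{Remark}\label{Credits}
The ingredients are classical, and our contribution is to combine them into a proof of Theorem~\ref{Main}.
\begin{enumerate}
\item The case $K=0$ of Lemma~\ref{Extension}, the method of extending over one affine open subset at a time, and Corollary~\ref{SumOfCoherent} are from \cite[9.4.7 and 9.4.9]{EGA}.
\item Applying the Artin--Rees lemma to a graph is a standard way to prove Deligne's formula \cite{Deligne} for extending morphisms on a noetherian scheme; see \cite[Tag~01YB]{Stacks}.
\item The fact that membership in $\mcY$ is a local condition is due to Kanda \cite[Theorem~8.8]{Kanda}. He proves it for a class of abstract Grothendieck categories, which we do not treat.
\item For modules, the arguments with annihilators in Proposition~\ref{Annihilator} and Theorem~\ref{Loc} are well known; see \cite[Theorem~2.3]{Zhao} for a recent account. Sections~\ref{sec:Closed} and~\ref{sec:Biloc} also follow the usual arguments, as in \cite{Brandenburg,Kanda,Rogalski}.
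\end{enumerate}
\end{Remark}

\begin{Conventions}\label{Conventions}
The scheme $X$ is always locally noetherian, and need not be quasi-compact or separated. All sheaves and subsheaves are quasi-coherent. Subcategories are full, contain $0$, and are stable under isomorphisms. We write $V(I)=\Supp(\OX/I)$. Recall that subsheaves and quotients of a coherent sheaf $M$ are coherent, that $\Supp M$ is closed, and that $\Ann M$ is an ideal whose sections over an affine open subset $U$ form the annihilator of $M(U)$. We also use the following textbook facts.
\begin{enumerate}
\item[(A)] Direct image along a morphism with noetherian source preserves quasi-coherence \cite[Proposition~II.5.8]{Hartshorne}. Hence, if $j\colon U\to X$ is the inclusion of a quasi-compact open subset and $E$ is a sheaf on $X$, every subsheaf $G\subset E|_{U}$ is the restriction of a subsheaf of $E$, namely of $\Ker(E\to j_{*}(E|_{U}/G))$.
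\item[(B)] (Artin--Rees \cite[Theorem~8.5]{Matsumura}.) If $\mfa$ is an ideal of a commutative noetherian ring and $Q\subset P$ are finitely generated modules, then for each $m$ there is $n$ with $\mfa^{n}P\cap Q\subset\mfa^{m}Q$.
\end{enumerate}
\end{Conventions}

\section{Extension of coherent subsheaves}
\label{sec:Extension}

In this section, we show that a prelocalizing subcategory sees a coherent sheaf only through its annihilator. The main step is to extend a coherent subsheaf while avoiding a given subsheaf.

\begin{Lemma}\label{Extension}
Let $K\subset E$ be sheaves on $X$, let $U\subset X$ be open, and let $G\subset E|_{U}$ be a coherent subsheaf with $G\cap K|_{U}=0$. Then there is a coherent subsheaf $H\subset E$ with $H|_{U}=G$ and $H\cap K=0$.
\end{Lemma}

\begin{proof}
Suppose first that $X=\Spec R$. Identify sheaves with $R$-modules, and write $X\setminus U=V(\mfa)$. By (A), $G$ is the restriction of a submodule $\overline{G}\subset E$. Cover $U$ by finitely many principal open subsets. Over each of them, $G$ is generated by finitely many elements of $\overline{G}$. Together these elements span a finitely generated submodule $P\subset E$ with $P|_{U}=G$. The module $P\cap K$ is finitely generated and vanishes on $U$, so $\mfa^{m}(P\cap K)=0$ for some $m$. By (B), there is $n$ with
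\[
\mfa^{n}P\cap K=\mfa^{n}P\cap(P\cap K)\subset\mfa^{m}(P\cap K)=0.
\]
Since $\mfa|_{U}=\mcO_{U}$, we can take $H=\mfa^{n}P$.

In general, consider the pairs $(V,H)$, where $V\supset U$ is open and $H\subset E|_{V}$ is coherent with $H|_{U}=G$ and $H\cap K|_{V}=0$. Order them by extension. The pair $(U,G)$ is one of them, and the members of a nonempty chain glue to an upper bound, since the conditions on $H$ are local. By Zorn's lemma there is a maximal pair $(V,H)$. Let $W\subset X$ be any affine open subset. By the affine case, $H|_{V\cap W}$ extends to a coherent subsheaf of $E|_{W}$ that meets $K|_{W}$ in zero. Gluing it to $H$ gives a pair on $V\cup W$, so $W\subset V$ by maximality. Hence $V=X$.
\end{proof}

\begin{Corollary}\label{SumOfCoherent}
Every sheaf on $X$ is the sum of its coherent subsheaves.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{Extension} with $K=0$ to the subsheaf generated by a section over an affine open subset.
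\end{proof}

Applied to a graph, the lemma gives a local test for membership in a prelocalizing subcategory.

\begin{Proposition}\label{LocalTest}
Let $\mcY$ be a prelocalizing subcategory and $N$ a sheaf. Suppose that $X$ has an open cover $\{U_{i}\}$ such that each $N|_{U_{i}}$ is a subquotient of $M_{i}|_{U_{i}}$ for some coherent $M_{i}\in\mcY$. Then $N\in\mcY$.
\end{Proposition}

\begin{proof}
Choose a subsheaf $L_{i}\subset M_{i}|_{U_{i}}$ and an epimorphism $L_{i}\to N|_{U_{i}}$. Its graph is a coherent subsheaf of $(M_{i}\oplus N)|_{U_{i}}$ that meets $(0\oplus N)|_{U_{i}}$ in zero. By Lemma~\ref{Extension}, the graph extends to a subsheaf $H_{i}\subset M_{i}\oplus N$ with $H_{i}\cap(0\oplus N)=0$. The first projection embeds $H_{i}$ in $M_{i}$, so $H_{i}\in\mcY$. The second projection $H_{i}\to N$ is an epimorphism over $U_{i}$. Thus $N$ is a quotient of $\bigoplus_{i}H_{i}\in\mcY$.
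\end{proof}

\begin{Proposition}\label{Annihilator}
Let $\mcY$ be a prelocalizing subcategory and $M$ a coherent sheaf. Then $M\in\mcY$ if and only if $\OX/\Ann M\in\mcY$.
\end{Proposition}

\begin{proof}
For an affine open subset $U$, any $r$ generators of $M(U)$ give a monomorphism and an epimorphism
\[
(\OX/\Ann M)|_{U}\hookrightarrow M^{\oplus r}|_{U},\qquad
(\OX/\Ann M)^{\oplus r}|_{U}\twoheadrightarrow M|_{U}.
\]
Both implications now follow from Proposition~\ref{LocalTest}.
\end{proof}

\section{Classification of prelocalizing subcategories}
\label{sec:Preloc}

In this section, we prove the first bijection of Theorem~\ref{Main}. Its inverse sends a local filter $\mcF$ to
\[
\Tors\mcF:=\{\,M\in\QCoh X\mid\text{for all }x\in X\text{ and }s\in M_{x}\text{ there is }I\in\mcF\text{ with }I_{x}s=0\,\}.
\]

\begin{Theorem}\label{Preloc}
The maps $\Filt$ and $\Tors$ are mutually inverse bijections between the prelocalizing subcategories of $\QCoh X$ and the local filters of $\OX$.
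\end{Theorem}

\begin{proof}
Let $\mcY$ be prelocalizing. The set $\Filt\mcY$ contains $\OX$ and is stable under passing to larger ideals. It is stable under finite intersections because $\OX/(I\cap J)$ embeds in $\OX/I\oplus\OX/J$. It is local by Proposition~\ref{LocalTest}, because $I|_{U}\subset J|_{U}$ makes $(\OX/J)|_{U}$ a quotient of $(\OX/I)|_{U}$. By Corollary~\ref{SumOfCoherent}, a sheaf lies in $\mcY$ if and only if all its coherent subsheaves do. So Proposition~\ref{Annihilator} gives
\begin{equation}\label{Recover}
\mcY=\{\,M\in\QCoh X\mid\Ann N\in\Filt\mcY\text{ for every coherent }N\subset M\,\}.
\end{equation}
Hence $\Filt$ is injective.

Let $\mcF$ be a local filter. The subcategory $\Tors\mcF$ is clearly stable under subobjects and quotients. It is stable under direct sums because a germ of a direct sum has finitely many nonzero components and $\mcF$ is stable under finite intersections. For an ideal $J$, we have
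\begin{equation}\label{Stalkwise}
\OX/J\in\Tors\mcF
\iff\text{for each }x\in X\text{ there is }I\in\mcF\text{ with }I_{x}\subset J_{x}
\iff J\in\mcF.
\end{equation}
The first equivalence is seen by taking the germ $s=1$. For the second, if $I_{x}\subset J_{x}$, then the coherent sheaf $(I+J)/J$ vanishes on a neighborhood of $x$, so the locality of $\mcF$ applies. Thus $\Filt(\Tors\mcF)=\mcF$. Hence $\Filt$ is bijective with inverse $\Tors$.
\end{proof}

\section{Classification of localizing subcategories}
\label{sec:Loc}

Next, we match extensions of sheaves with products of ideals.

\begin{Theorem}\label{Loc}
A prelocalizing subcategory $\mcY$ is localizing if and only if $\mcF=\Filt\mcY$ is closed under products.
\end{Theorem}

\begin{proof}
Let $\mcY$ be localizing and $I,J\in\mcF$. The sheaf $I/IJ$ is killed by $J$, so it lies in $\Tors\mcF=\mcY$. The exact sequence
\[
0\to I/IJ\to\OX/IJ\to\OX/I\to0
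\]
shows that $IJ\in\mcF$.

Conversely, let $\mcF$ be closed under products, and let $M'\subset M$ be sheaves with $M',M/M'\in\mcY$. For a coherent $N\subset M$, put $N'=N\cap M'$. The sheaves $N'\subset M'$ and $N/N'\subset M/M'$ are coherent, so their annihilators lie in $\mcF$ by \eqref{Recover}. The product of these annihilators kills $N$. Hence $\Ann N\in\mcF$, and $M\in\mcY$ by \eqref{Recover}.
\end{proof}

\section{Classification of closed subcategories}
\label{sec:Closed}

We turn to direct products. A principal filter $\mcF(I)$ is local, since an inclusion of ideals can be checked locally. By the definition of $\Tors$,
\begin{equation}\label{Killed}
\Tors\mcF(I)=\{\,M\in\QCoh X\mid IM=0\,\}.
\end{equation}

\begin{Theorem}\label{Closed}
A prelocalizing subcategory $\mcY$ is closed if and only if $\mcF=\Filt\mcY$ is principal. Sending the closed subscheme with ideal $I$ to the subcategory \eqref{Killed} is a bijection from the closed subschemes of $X$ to the closed subcategories of $\QCoh X$.
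\end{Theorem}

\begin{proof}
Let $\mcY$ be closed, and let $I$ be the kernel of $\OX\to\prod_{J\in\mcF}\OX/J$, the product being taken in $\QCoh X$. Then $\OX/I$ embeds in an object of $\mcY$, so $I\in\mcF$. Composing with the projections shows that $I\subset J$ for all $J\in\mcF$. Thus $\mcF=\mcF(I)$.

Conversely, let $\mcF=\mcF(I)$, and let $M$ be the product in $\QCoh X$ of sheaves $M_{i}\in\mcY$. Each projection maps $IM$ into $IM_{i}=0$. By the universal property of the product, the inclusion $IM\to M$ is zero. Hence $M\in\mcY$ by \eqref{Killed}.

The last assertion follows, since $\mcF(I)$ determines $I$, and ideals correspond bijectively to closed subschemes \cite[Proposition~II.5.9]{Hartshorne}.
\end{proof}

\section{Classification of bilocalizing subcategories}
\label{sec:Biloc}

Combining the last two sections completes the proof of Theorem~\ref{Main}.

\begin{Theorem}\label{Biloc}
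A prelocalizing subcategory $\mcY$ is bilocalizing if and only if $\Filt\mcY$ is principal and closed under products. These filters are the $\mcF(I)$ with $I^{2}=I$, and $I\mapsto V(I)$ is a bijection from such ideals to the open and closed subsets of $X$.
\end{Theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{Loc} and~\ref{Closed}. The filter $\mcF(I)$ is closed under products exactly when $I\subset I^{2}$, that is, when $I^{2}=I$.

If $I^{2}=I$, then $I_{x}=0$ for $x\in V(I)$ by Nakayama's lemma, while $I_{x}=\mcO_{X,x}$ for $x\notin V(I)$. So the closed set $V(I)$ determines $I$, and it is open because its complement is $\Supp I$. Conversely, an open and closed subset $Z$ is $V(I)$ for the ideal $I$ that equals $0$ on $Z$ and $\OX$ on $X\setminus Z$, and this ideal satisfies $I^{2}=I$.
\end{proof}

\section{Complements}
\label{sec:Complements}

In this section, we derive the other forms of the classification in \cite{Kanda}. The first is the description by supports, which for noetherian schemes is due to Gabriel \cite[Proposition~VI.2.4]{Gabriel}.

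\begin{Theorem}[{\cite[Theorem~1.4]{Kanda}}]\label{Supports}
The map $\mcY\mapsto\bigcup_{M\in\mcY}\Supp M$ is a bijection from the localizing subcategories of $\QCoh X$ to the specialization-closed subsets of $X$. Its inverse sends $\Phi$ to $\mcY_{\Phi}:=\{\,M\mid\Supp M\subset\Phi\,\}$.
\end{Theorem}

\begin{proof}
Supports of sheaves are specialization-closed. If $\Phi$ is specialization-closed, then $\mcY_{\Phi}$ is localizing. It contains the structure sheaf of the reduced subscheme $\overline{\{x\}}$ for each $x\in\Phi$, so it is mapped to $\Phi$.

Now let $\mcY$ be localizing with image $\Phi$, and put $\mcF=\Filt\mcY$. To prove $\mcY=\mcY_{\Phi}$, it suffices by \eqref{Recover} to show that $\Ann N\in\mcF$ for every coherent $N\in\mcY_{\Phi}$. Since $\mcY=\Tors\mcF$, each $x\in\Phi$ lies in $V(J)$ for some $J\in\mcF$. Given an affine open subset $U$, choose such an ideal for each of the finitely many generic points of $U\cap\Supp N$, and let $I\in\mcF$ be their intersection. Then $U\cap\Supp N\subset V(I)$, so $I^{n}|_{U}\subset(\Ann N)|_{U}$ for some $n$. As $I^{n}\in\mcF$ and $\mcF$ is local, we obtain $\Ann N\in\mcF$.
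\end{proof}

We now pass to affine open subsets and stalks. Let $j\colon X'\to X$ be the inclusion of an affine open subset $U$, or the canonical morphism $\Spec\mcO_{X,x}\to X$. The functor $j^{*}$ is exact and preserves direct sums and stalks. Every subsheaf of $j^{*}M$ is $j^{*}L$ for some $L\subset M$. This follows from (A) and, in the second case, from the fact that a submodule of a localized module is the localization of a submodule.

Hence the essential image $j^{*}\mcY$ of a prelocalizing subcategory $\mcY$ is prelocalizing. Likewise $j^{*}\mcF:=\{\,j^{*}I\mid I\in\mcF\,\}$ is a filter for every filter $\mcF$, since $j^{*}I\subset j^{*}J$ implies $j^{*}J=j^{*}(I+J)$. Every filter on the quasi-compact scheme $X'$ is local, as one sees by taking a finite subcover and intersecting the corresponding ideals. In the two cases we write $(-)|_{U}$ and $(-)_{x}$ for $j^{*}$.

\begin{Lemma}\label{Restriction}
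For every prelocalizing subcategory $\mcY$, we have $\Filt(j^{*}\mcY)=j^{*}(\Filt\mcY)$.
\end{Lemma}

\begin{proof}
Put $\mcF=\Filt\mcY$. Exactness gives $j^{*}\mcF\subset\Filt(j^{*}\mcY)$. Since $\mcY=\Tors\mcF$ and $j^{*}$ preserves stalks, we have $j^{*}\mcY\subset\Tors(j^{*}\mcF)$. Applying $\Filt$ gives the other inclusion.
\end{proof}

The next result gives the descriptions by families in \cite[Theorems~9.14 and~11.9, Corollaries~10.9 and~12.7]{Kanda}.

\begin{Theorem}\label{Families}
Let $\{U_{\lambda}\}$ be a basis of $X$ consisting of affine open subsets. Restriction and passage to stalks give bijections between
\begin{enumerate}
\item the local filters $\mcF$ of $\OX$,
\item the families of filters $\mcG^{\lambda}$ of $\mcO_{U_{\lambda}}$ with $\mcG^{\lambda}|_{U_{\mu}}=\mcG^{\mu}$ whenever $U_{\mu}\subset U_{\lambda}$,
\item the families of filters $\mcG^{x}$ of $\mcO_{X,x}$ with $(\mcG^{y})_{x}=\mcG^{x}$ whenever $y\in\overline{\{x\}}$.
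\end{enumerate}
The same holds for prelocalizing subcategories of $\QCoh X$, $\QCoh U_{\lambda}$, and $\Mod\mcO_{X,x}$.

Moreover, $\mcF$ is closed under products if and only if all $\mcF|_{U_{\lambda}}$ are, if and only if all $\mcF_{x}$ are. It is principal if and only if $\mcF|_{U_{\lambda}}$ is principal for all $\lambda$, or for enough $\lambda$ to cover $X$.
\end{Theorem}

\begin{proof}
The map from (2) to (3) is given by $\mcG^{x}=(\mcG^{\lambda})_{x}$ for any $U_{\lambda}\ni x$. It is well defined because $\{U_{\lambda}\}$ is a basis. By \eqref{Stalkwise}, every local filter satisfies
\begin{equation}\label{ByStalks}
\mcF=\{\,I\subset\OX\mid I_{x}\in\mcF_{x}\text{ for all }x\in X\,\}.
\end{equation}
Applying this to $X$ and to each $U_{\lambda}$, we see that both maps $(1)\to(2)\to(3)$ are injective. So both are bijective once their composite is surjective.

Given a family as in (3), let $\mcF$ be the local filter of all ideals $I$ with $I_{y}\in\mcG^{y}$ for every $y$. We must show that each $\mfa\in\mcG^{x}$ lies in $\mcF_{x}$. By primary decomposition, we may assume that $\mfa$ is primary. Its radical corresponds to a point $z$ with $x\in\overline{\{z\}}$, and $\mfa$ is the preimage of $\mfq:=\mfa\mcO_{X,z}\in\mcG^{z}$. Let $i\colon Z\to X$ be the canonical morphism from the one-point scheme $Z=\Spec(\mcO_{X,z}/\mfq)$. By (A), $I:=\Ker(\OX\to i_{*}\mcO_{Z})$ is an ideal. If $y\notin\overline{\{z\}}$, then $I_{y}=\mcO_{X,y}$. If $y\in\overline{\{z\}}$, then $I_{y}$ is the preimage of $\mfq$ in $\mcO_{X,y}$. In this case $\mfq=\mfb\mcO_{X,z}$ for some $\mfb\in\mcG^{y}$, and $\mfb\subset I_{y}$. Hence $I\in\mcF$ and $\mfa=I_{x}\in\mcF_{x}$.

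The statement on subcategories follows from Theorem~\ref{Preloc} and Lemma~\ref{Restriction}, applied to $X$, $U_{\lambda}$, and $\Spec\mcO_{X,y}$. The statement on products follows from \eqref{ByStalks}, since $j^{*}$ preserves products of ideals. Finally, $\mcF(I)|_{U_{\lambda}}$ has the least element $I|_{U_{\lambda}}$. Conversely, suppose that $\mcF|_{U_{\lambda}}$ has a least element $I_{\lambda}$ for each member of a cover. Then $(I_{\lambda})_{x}$ is the least element of $\mcF_{x}$ for all $x\in U_{\lambda}$. So the $I_{\lambda}$ glue to an ideal $I$, and $\mcF=\mcF(I)$ by \eqref{ByStalks}.
\end{proof}

Without the Artin--Rees property, the classification can fail even on a union of two affine schemes with affine intersection.

\begin{Example}\label{NonNoetherian}
Let $k$ be a field and $R=k[t,y_{1},y_{2},\ldots]/(t^{i}y_{i}\mid i\geq1)$. Glue two copies $U_{1},U_{2}$ of $\Spec R$ by the identity of $D(t)$ to obtain a scheme $S$. Let $L$ be the line bundle with basis $e_{i}$ on $U_{i}$ and $e_{2}=te_{1}$ on $D(t)$. The subquotients of direct sums of copies of $\mcO_{S}$ form a prelocalizing subcategory with the same filter as $\QCoh S$. We show that it does not contain $L$, so that $\Filt$ is not injective.

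Suppose that $\pi\colon P\to L$ is an epimorphism with $P\subset\mcO_{S}^{\oplus\Omega}$, and choose $p\in P(U_{1})$ with $\pi(p)=e_{1}$. The submodules $P(U_{1})$ and $P(U_{2})$ of $R^{\oplus\Omega}$ agree after inverting $t$. So for large $n$, the vector $t^{n+1}p$ defines a section $q_{n}\in P(U_{2})$, and $\pi(q_{n})$ agrees with $t^{n}e_{2}$ on $D(t)$. Since $q_{n+1}=tq_{n}$, increasing $n$ gives $\pi(q_{n})=t^{n}e_{2}$ on $U_{2}$. This is impossible, because $y_{n+1}$ kills $q_{n}$ but not $t^{n}e_{2}$.
\end{Example}

\end{document}
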